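# Supersonic Crowdions in Anharmonic Frenkel–Kontorova Lattices under the Weak Substrate Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anharmonic Frenkel–Kontorova lattice is a chain of particles that are joined by nonlinear springs and lie in a substrate potential with several wells. A supersonic crowdion is a traveling wave that carries each particle from one well to another, moves faster than sound, and leaves no oscillation behind. Kosevich and Kovalev predicted such waves in 1973, and Savin found numerically in 1995 that they occur at discrete speeds, as bound states of solitary waves. We prove this picture for weak symmetric substrates and all smooth spring forces with positive second derivative. For each $M\ge1$ we construct an exact crowdion made of $M$ Fermi–Pasta–Ulam–Tsingou solitary waves, and we determine its speed and the spacing of its pulses. Conversely, every monotone crowdion whose speed stays above and away from the speed of sound is of this kind. For Toda springs, and for general springs at almost every well distance, we count these waves exactly. No small amplitude, long wave or spectral assumption is made.

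## 1. Introduction

### 1.1. The anharmonic Frenkel–Kontorova lattice

A Frenkel–Kontorova lattice is a chain of unit masses, coupled to their nearest neighbors and placed in a substrate potential. It is the standard one-dimensional model for dislocations and interstitial atoms in crystals [BK]. The displacements $y_j$ obey

$$\ddot y_j=F(y_{j-1}-y_j)-F(y_j-y_{j+1})-\kappa W'(y_j),\qquad j\in\mathbb Z.\tag{1.1}$$

Here $F(r)$ is the force in a spring compressed by $r$, and $\kappa>0$ is the strength of the substrate. We normalize $F(0)=0$ and $F'(0)=1$, so that the speed of sound is $1$. The potential $W$ has wells at $0$ and $\ell$ and is symmetric about $\ell/2$. Typical choices, with $\alpha>0$, are

$$F(r)=r+\alpha r^2\ \text{ or }\ \frac{e^{\alpha r}-1}{\alpha},\qquad\qquad W(y)=1-\cos\frac{2\pi y}{\ell}\ \text{ or }\ y^2(\ell-y)^2 .$$

Write $(\delta f)(x):=f(x+\frac12)-f(x-\frac12)$. A wave $y_j(t)=\ell-u(j-ct)$ that moves every particle from $0$ to $\ell$ satisfies

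$$c^2u''=\delta F(\delta u)-\kappa W'(u),\qquad u(-\infty)=0,\quad u(\infty)=\ell .\tag{1.2}$$

In this paper a *kink* is a nondecreasing $C^2$ solution of (1.2). A kink with $c>1$ is a *supersonic crowdion*.

### 1.2. Predictions and known results

If $W''(0)>0$, the dispersion relation $c^2k^2=4\sin^2(k/2)+\kappa W''(0)$ has a real root for every $c>0$. Every moving kink is therefore in resonance with a linear wave, and one expects it to carry a ripple.

Nonetheless, Kosevich and Kovalev [KK] found supersonic kinks in a continuum approximation of (1.1). Savin [Sav] studied a chain with cubic anharmonicity and a double-well substrate numerically. He reported that radiationless supersonic motion occurs only at a discrete set of speeds. He also reported that each such kink is a bound state of several solitary waves whose jumps add up to the distance between the wells. Zolotaryuk, Eilbeck and Savin [ZES] computed further bound states. Braun [B] compared the speeds of driven kinks with those of Toda solitons. Archilla et al. [AKJ] observed a two-pulse crowdion with a single selected speed in a model of mica.

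The rigorous theory has dealt with other kinds of waves. Iooss and Kirchgässner [IK] constructed small waves inside one well. Kreiner and Zimmer [KZ2] and Buffoni, Schwetlick and Zimmer [BSZ] obtained transitions between wells, with oscillatory tails, for harmonic springs and piecewise quadratic or nearly piecewise quadratic substrates. The variational heteroclinic waves of [KZ1] allow nonlinear springs, but they join maxima of the substrate. Exact kinks can also be produced by fitting the potential to a prescribed profile [FZK]. We know of no earlier proof that (1.1) has a supersonic crowdion for any of the choices displayed above.

### 1.3. The traveling wave problem

Let $(Af)(x):=\int_{x-1/2}^{x+1/2}f$ and $w:=u'$. One integration turns (1.2) into

$$c^2w=AF(Aw)-\kappa\int_{-\infty}^xW'(u).\tag{1.3}$$

At $\kappa=0$ this is the equation

$$c^2\phi=AF(A\phi)\tag{1.4}$$

for solitary waves of the Fermi–Pasta–Ulam–Tsingou (FPUT) lattice [FW, SW, FP]. The solitary wave $\phi^c$ displaces each particle by the *jump* $J(c):=\int\phi^c$.

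The last term in (1.3) does not preserve localization. Its decay at $+\infty$ depends on two solvability conditions, $\int w=\ell$ and $\int W'(u)=0$, and this is how the resonance appears. We replace the term by one that is always localized and that agrees with it when both conditions hold. We then solve the modified problem near a train of $M$ solitary waves. Symmetry gives the second condition, and the first selects the speed.

The spacing of the train comes from a balance of forces. Between the $k$th and $(k+1)$st pulses the particles sit near $k\ell/M$, and the substrate draws the pulses together with strength $\kappa W(k\ell/M)$. Their exponential tails push them apart.

For the converse, we use that the integral in (1.3) is nonnegative when $W$ has a single barrier. The derivative of any kink is then a subsolution of (1.4), and this forces it to split into solitary waves.

### 1.4. Main result

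**Theorem 1.1.** *Let $F$ and $W$ be smooth, with $F''>0$, and let $W$ have a single symmetric barrier between $0$ and $\ell$ (Hypotheses 1–3 below).*

**(i)** *For each $M\ge1$ and all small $\kappa>0$, there is a supersonic crowdion made of $M$ solitary waves. Its speed satisfies $MJ(c)=\ell+O(\kappa\log^2\kappa)$.*

**(ii)** *Fix $\sigma>1$. For small $\kappa>0$, every kink with speed $c\ge\sigma$ is of this form.*

**(iii)** *Let $F(r)=(e^{\alpha r}-1)/\alpha$, put*

$$c_M:=\frac{\sinh(\alpha\ell/2M)}{\alpha\ell/2M},$$

*and let $\sigma>1$ differ from all $c_M$. For small $\kappa>0$, the kinks with speed at least $\sigma$ are, up to translation, exactly one for each $M$ with $c_M>\sigma$. Their speeds are $c_M+O(\kappa\log^2\kappa)$.*

In particular, the number of crowdion speeds tends to infinity as $\kappa\to0$. Section 2 gives the precise statements, the count for general $F$, and kinks of higher charge. We do not classify nonmonotone waves or kinks whose speed tends to $1$ as $\kappa\to0$, and we do not study stability.

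### 1.5. Remarks on notation

- $A^2f=\Lambda*f$, where $\Lambda(x):=\max\{1-|x|,0\}$. Thus $A^2e^{zx}=\tilde\Lambda(z)e^{zx}$ with $\tilde\Lambda(z):=\big(2\sinh(z/2)/z\big)^2$.
- For $c>1$, $\lambda=\lambda(c)$ is the positive root of $\tilde\Lambda(\lambda)=c^2$.
- $N(r):=F(r)-r$, $L:=\log(1/\kappa)$, and $\langle f,g\rangle:=\int_{\mathbb R}fg$.
- $C_0$ is the space of continuous functions that vanish at $\pm\infty$.
- Constants $C$, and those in $O(\cdot)$, never depend on $\kappa$.

### 1.6. Outline of the remainder of the paper

- Section 2 states the hypotheses and the theorems.
- Section 3 analyzes trains of solitary waves under a small forcing.
- Section 4 constructs the crowdions.
- Section 5 shows that there are no others.
- The appendices prove two lemmas on convolution equations and the properties of FPUT solitary waves that we use.

## 2. Hypotheses and Precise Statements

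**Hypothesis 1.** *$F$ is smooth, $F(0)=0$, $F'(0)=1$, and $F''>0$ on $[0,\ell]$.*

**Hypothesis 2.** *$W\in C^\infty(\mathbb R)$, $W(\ell-u)=W(u)$, and $W(0)=W'(0)=0$.*

The third hypothesis is needed only for the classification.

**Hypothesis 3.** *$W'>0$ on $(0,\ell/2)$.*

A kink satisfies $0\le\delta u\le\ell$. We may therefore change $F$ outside $[0,\ell]$, or outside any larger interval, and we do so to make $F''$ positive on $\mathbb R$ and constant near $\pm\infty$. Then $0<N(r)\le Cr^2$ for $r\neq0$, and $F(r)/r$ increases strictly from $1$ to $\infty$ on $(0,\infty)$.

A *solitary wave* is a nonzero solution $\phi\in C_0$ of (1.4). We prove the next proposition in Appendix B.

**Proposition 2.1.** *For every $c>1$ there is exactly one solitary wave up to translation. It is positive and has an even translate $\phi^c$. Put $R^c:=A\phi^c$, and let $I\subset(1,\infty)$ be a compact interval.*

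**(i)** *There are $\tau\in(0,\frac12)$ and a smooth function $\beta(c)>0$ such that, uniformly for $c\in I$ and $x\in\mathbb R$,*

$$C^{-1}e^{-\lambda|x|}\le\phi^c\le Ce^{-\lambda|x|},\qquad |(\phi^c)'|\le Ce^{-\lambda|x|},\qquad (R^c)'=\lambda\beta e^{\lambda x}+O(e^{(1+\tau)\lambda x}).$$

**(ii)** *Every bounded continuous solution of $c^2v=A(F'(R^c)Av)$ is a multiple of $(\phi^c)'$.*

**(iii)** *If $0<a<\min_I\lambda$, then $c\mapsto e^{a|x|}\partial_x^k\phi^c$ is smooth from $I$ to $L^\infty$ for every $k$. The functions*

$$J(c):=\int\phi^c,\qquad b(c):=\lambda\beta\int N(R^c)e^{\lambda x}\,dx$$

*are smooth and positive.*

**(iv)** *$J(c)\to0$ as $c\to1^+$, and $J(c)\to\infty$ as $c\to\infty$.*

Since $R^c<J(c)$, the waves with $J(c)\le\ell$, and those at nearby speeds, do not depend on how $F$ was modified.

**Theorem 2.2.** *Assume Hypotheses 1 and 2. Let $M\ge1$, and suppose that $W_k:=W(k\ell/M)>0$ for $0<k<M$. Let $I\subset(1,\infty)$ be a compact interval at whose endpoints $MJ-\ell$ has opposite signs. For all small $\kappa>0$ there is a kink $u$ with speed $c\in I$ such that $u'$ is positive, even and exponentially localized. Moreover, there are points $x_1<\dots<x_M$ with*

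$$\begin{gathered}MJ(c)=\ell+O(\kappa L^2),\qquad \Big\|u'-\sum_{k=1}^M\phi^c(\cdot-x_k)\Big\|_\infty=O(\kappa L),\\ x_{k+1}-x_k=\frac1{\lambda(c)}\log\frac{b(c)}{\kappa W_k}+o(1).\end{gathered}\tag{2.1}$$

Such an interval $I$ exists for every $M$, by Proposition 2.1(iv).

**Theorem 2.3.** *Assume Hypotheses 1–3, fix $\sigma>1$, and let*

$$\mathcal S_\sigma:=\{(M,c)\in\mathbb N\times[\sigma,\infty): MJ(c)=\ell\}.$$

**(i)** *For small $\kappa>0$, every kink with speed $c\ge\sigma$ has a translate whose derivative is positive and even. It satisfies (2.1) for some $M$. The numbers $M$ and $c$ are bounded, and the error terms are uniform over these kinks.*

**(ii)** *Suppose that $c>\sigma$ and $J'(c)\ne0$ for all $(M,c)\in\mathcal S_\sigma$. Then $\mathcal S_\sigma$ is finite. For small $\kappa>0$ it is in bijection with the kinks of speed at least $\sigma$, modulo translation. The kink that belongs to $(M,c)$ has $M$ pulses and speed $c+O(\kappa L^2)$.*

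By Sard's theorem, for a given $F$ the condition $J'(c)\neq0$ holds for almost every $\ell$, whatever $W$ is. The condition $c>\sigma$ then excludes only countably many $\sigma$.

For the Toda force the solitary waves are explicit [T]:

$$R^c(x)=\alpha^{-1}\log\big(1+\sinh^2k\,\operatorname{sech}^2kx\big),\qquad c=\frac{\sinh k}{k},\qquad J(c)=\frac{2k}{\alpha}.$$

Hence $J'>0$, and Theorem 1.1 follows from Theorems 2.2 and 2.3.

**Remark 2.4.** Let $F''>0$ on $[0,\infty)$, and let $W$ be even, $p$-periodic, zero on $p\mathbb Z$ and positive elsewhere. Theorem 2.2 applies with $\ell=Qp$ whenever $Q$ and $M$ are coprime. Every reduced fraction $Q/M$ thus yields, for small $\kappa$, a kink of charge $Q$ with $M$ pulses. For Toda springs the limiting speeds are $\sinh k/k$ with $k=\alpha pQ/2M$, and they are dense in $(1,\infty)$.

**Remark 2.5.** The kink in Theorem 2.2 has $\delta u\le\max R^c+o(1)<\ell/M$, so that theorem needs Hypothesis 1 only on $[0,\ell/M]$. For $M\ge2$ it therefore covers Lennard-Jones and Coulomb forces, which are singular at $r=\ell$ when $\ell$ is the lattice spacing.

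## 3. Analysis of Trains of Solitary Waves

This section is a Lyapunov–Schmidt reduction of the kind familiar from the theory of multi-pulses; see, e.g., [San].

Fix a compact interval $I\subset(1,\infty)$, an integer $M\ge1$, and $a>0$ with $\tilde\Lambda(a)<\min_Ic^2$. Let $c\in I$ and drop the superscript $c$. Given $x_1<\dots<x_M$, set

$$\phi_k:=\phi(\cdot-x_k),\quad R_k:=A\phi_k,\quad S:=\sum_kR_k,\quad d_k:=x_{k+1}-x_k,\quad d:=\min_k d_k,$$

with $d_0=d_M=\infty$. Let $X$ be the space of continuous functions with finite norm

$$\|v\|:=\sup\frac{|v|}{\rho},\qquad\rho(x):=e^{-a\operatorname{dist}(x,[x_1,x_M])}.$$

As a set, $X$ does not depend on the $x_k$. Since $\log\rho$ is concave with slopes in $[-a,a]$, we have $A^2\rho\le\tilde\Lambda(a)\rho$. Hence $c^2-A^2$ has a uniformly bounded inverse on $X$. All constants in this section are uniform in $c$ and the $x_k$.

For $g\in X$ we consider the problem

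$$c^2w-AF(Aw)+g=\sum_k\mu_k\phi_k',\qquad w=\sum_k\phi_k+v,\qquad\langle v,\phi_k'\rangle=0\quad(1\le k\le M),\tag{3.1}$$

with unknowns $(v,\mu)\in X\times\mathbb R^M$. By (1.4), it is equivalent to

$$\mathcal L(v,\mu)=\big(AE+AZ(v)-g,\ 0\big),\tag{3.2}$$

where

$$\mathcal L(v,\mu):=\Big(c^2v-A(F'(S)Av)-\sum_k\mu_k\phi_k',\ \big(\langle v,\phi_k'\rangle\big)_k\Big),$$

$$E:=N(S)-\sum_kN(R_k),\qquad Z(v):=F(S+Av)-F(S)-F'(S)Av.$$

Because $F''$ is bounded,

$$|E|\le C\sum_{i<j}R_iR_j\le Ce^{-\lambda d}\rho,\qquad\|Z(v)\|\le C\|v\|_\infty\|v\|.\tag{3.3}$$

### 3.1. Inversion of $\mathcal L$

**Lemma 3.1.** *For large $d$, the operator $\mathcal L$ is invertible on $X\times\mathbb R^M$, with uniformly bounded inverse.*

*Proof.* The map $v\mapsto A(N'(S)Av)$ is compact on $X$, so $\mathcal L$ is Fredholm of index zero. It suffices to bound $\mathcal L$ from below.

Suppose that along a sequence we have $d\to\infty$, $c\to c_*$, $\|v\|+|\mu|=1$ and $\mathcal L(v,\mu)\to0$. By the equation, $v$ is a uniformly Lipschitz function plus a uniformly small one. Along a subsequence, $\mu\to\mu^*$ and each $v(\cdot+x_k)$ converges locally uniformly to a bounded function $v^k$. At speed $c_*$,

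$$c_*^2v^k-A(F'(R)Av^k)=\mu_k^*\phi',\qquad\langle v^k,\phi'\rangle=0.$$

The operator on the left is symmetric and annihilates $\phi'$. Pairing with $\phi'$ gives $\mu_k^*=0$, and Proposition 2.1(ii) then gives $v^k=0$.

Thus $v\to0$ near each $x_k$, while $N'(S)$ is uniformly small far from all the $x_k$. It follows that $\|A(N'(S)Av)\|\to0$. Therefore $\|(c^2-A^2)v\|\to0$, and so $\|v\|\to0$. This is a contradiction. ∎

### 3.2. The interaction of the pulses

**Lemma 3.2.** *Let $(v,\mu)$ solve (3.1) with $d$ large, $\|v\|_\infty$ small and $\|g\|\le1$. Put $\eta:=e^{-\lambda d}+\|g\|$. Then $\|v\|+|\mu|\le C\eta$, and*

$$\|\phi'\|_{L^2}^2\,\mu_k=\langle g,\phi_k'\rangle+b\big(e^{-\lambda d_k}-e^{-\lambda d_{k-1}}\big)+O(\eta^{1+\tau}).\tag{3.4}$$

*Proof.* The first claim follows from (3.2), (3.3) and Lemma 3.1.

Now pair the first component of (3.2) with $\phi_k'$. For $j\ne k$ we have $\int e^{-\lambda|x-x_j|-\lambda|x-x_k|}dx\le Ce^{-\lambda d/2}$. Hence

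$$\langle c^2v-A(F'(S)Av),\phi_k'\rangle=\langle Av,(F'(R_k)-F'(S))R_k'\rangle=O(\eta^{3/2}),$$

and $\mu_j\langle\phi_j',\phi_k'\rangle=O(\eta^{3/2})$ for $j\neq k$. Also $\langle AZ(v),\phi_k'\rangle=O(\eta^2)$. This leaves

$$\|\phi'\|_{L^2}^2\,\mu_k=\langle g,\phi_k'\rangle-\langle E,R_k'\rangle+O(\eta^{3/2}).$$

Let $T:=S-R_k$. Where $|x-x_k|\le d/2$, Taylor's theorem gives

$$|E-N'(R_k)T|\le CT^2\le Ce^{-2\lambda d+2\lambda|x-x_k|}.$$

Elsewhere we use $|E|+|N'(R_k)T|\le Ce^{-\lambda d}$. Since $|R_k'|\le Ce^{-\lambda|x-x_k|}$, an integration by parts yields

$$-\langle E,R_k'\rangle=\sum_{j\ne k}\langle N(R_k),R_j'\rangle+O(e^{-3\lambda d/2}).$$

For $j>k$, insert the expansion of $R'$ from Proposition 2.1(i) and use $N(R)=O(e^{-2\lambda|x|})$. This gives

$$\langle N(R_k),R_j'\rangle=be^{-\lambda|x_j-x_k|}+O(e^{-(1+\tau)\lambda|x_j-x_k|}).$$

For $j<k$ the sign is reversed, because $R$ is even. The terms with $|j-k|\ge2$ are $O(\eta^2)$, and (3.4) follows. ∎

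## 4. The Crowdion Fixed Point Problem

We keep $I$, $M$ and $a$ from Section 3. We assume Hypotheses 1 and 2, and that $W_k>0$ for $0<k<M$. Note that $W_0=W_M=0$.

### 4.1. A localized form of the substrate force

For $w\in X$ with positive integral, define

$$m:=\int w,\qquad U(x):=\frac\ell m\int_{-\infty}^xw,\qquad\nu:=\int W'(U),$$

$$G[w]:=\int_{-\infty}^xW'(U)-\frac\nu\ell U=-\int_x^\infty W'(U)+\frac\nu\ell(\ell-U).\tag{4.1}$$

We will solve (3.1) with $g=\kappa G[w]$. If $\mu=0$, $\nu=0$ and $m=\ell$, this is equation (1.3) for $u=U$.

Replacing $w(x)$ by $w(-x)$ changes $U(x)$ to $\ell-U(-x)$. By Hypothesis 2, it changes $\nu$ to $-\nu$ and $G[w](x)$ to $G[w](-x)$.

Put $\gamma(c):=MJ(c)/\ell$. Choose $s_*$ with $|\log(b/\gamma W_k)|<s_*-1$ for all $c\in I$ and $0<k<M$. We parametrize the trains by the box $\mathcal P:=I\times[-s_*,s_*]^{M-1}$, setting

$$d_k=\frac{L+s_k}{\lambda(c)},\qquad\sum_kx_k=0,\qquad(c,s)\in\mathcal P.$$

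Then $e^{-\lambda d_k}=\kappa e^{-s_k}$ and $\int\rho=O(L)$. When $M=1$ there is no variable $s$.

### 4.2. Solution of the equation for $v$

**Lemma 4.1.** *For small $\kappa$ and all $(c,s)\in\mathcal P$, problem (3.1) with $g=\kappa G[w]$ has exactly one solution with $\|v\|\le\kappa^{1/2}$. It satisfies $\|v\|+|\mu|\le C\kappa L$. It is smooth in $(c,s)$, and each of its derivatives is bounded by a constant times a power of $L$.*

*Proof.* Let $\|v\|\le\kappa^{1/2}$. Then $m=MJ+O(L\|v\|)$. Moreover $|U|\le C\rho$ for $x\le x_M$, and $|\ell-U|\le C\rho$ for $x\ge x_1$. Since $W'(0)=W'(\ell)=0$, we get $\|W'(U)\|\le C$ and $\nu=O(L)$.

The derivative of $U$ with respect to $w$ is

$$DU\,h=\frac1m\Big(\ell\int_{-\infty}^xh-U\int h\Big)=\frac1m\Big(-\ell\int_x^\infty h+(\ell-U)\int h\Big).$$

It follows that $\|D^nU\|\le C_nL^n$ for $n\ge1$. Use the first formula in (4.1) for $x\le x_M$ and the second for $x\ge x_M$. We find that $G$ is smooth with values in $X$, and

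$$\|D^nG[w]\|\le C_nL^{n+1},\qquad n\ge0.\tag{4.2}$$

By Lemma 3.1, equation (3.2) is a fixed point problem for $v$. By (3.3) and (4.2), the fixed point map sends the ball $\|v\|\le\kappa^{1/2}$ into a ball of radius $C\kappa L$. Its Lipschitz constant is $O(\kappa^{1/2}+\kappa L^2)$. The contraction principle gives the first two claims.

For the last claim, freeze the norm at the parameter value under consideration. The equations (3.1) are smooth in $(v,\mu,c,s)$ by Proposition 2.1(iii). All their partial derivatives are bounded by powers of $L$, by (4.2) and because every derivative of the $x_k$ is $O(L)$. Their derivative in $(v,\mu)$ at the solution is $\mathcal L+O(\kappa L^2)$, which has a uniformly bounded inverse. The implicit function theorem and repeated differentiation finish the proof. ∎

### 4.3. Solution of the equations for the spacings

Let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_M$, and define on $\mathcal P$

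$$\psi_k:=\kappa^{-1}\|\phi'\|_{L^2}^2\sum_{i\le k}(\mu_i-\bar\mu),\qquad0<k<M.$$

These functions all vanish exactly when $\mu_1=\dots=\mu_M$.

**Lemma 4.2.** *As $\kappa\to0$, we have $\psi_k\to be^{-s_k}-\gamma W_k$ and $m\to MJ$ in $C^1(\mathcal P)$. Moreover $m=MJ+O(\kappa L^2)$.*

*Proof.* The last claim holds because $m-MJ=\int v$. Differentiating (4.1) gives $G'=W'(U)-\nu w/m$, so

$$\langle G,\phi_k'\rangle=-\langle W'(U),\phi_k\rangle+\frac\nu m\langle w,\phi_k\rangle.$$

Let $\Phi(x):=\int_{-\infty}^x\phi$. On $|x-x_k|\le d/2$ we have

$$U=\frac{(k-1)\ell}{M}+\frac{\Phi(x-x_k)}{\gamma}+O(\kappa^{1/2}),$$

and the integral of $\phi_k$ over the complement is $O(\kappa^{1/2})$. Since $\Phi'=\phi$ and $J/\gamma=\ell/M$, it follows that

$$\langle W'(U),\phi_k\rangle=\gamma(W_k-W_{k-1})+O(\kappa^{1/2}).$$

Also $\langle w,\phi_k\rangle=\|\phi\|_{L^2}^2+O(\kappa^{1/2})$. Now apply (3.4) with $\eta=O(\kappa L)$:

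$$\kappa^{-1}\|\phi'\|^2_{L^2}\,\mu_k=b(e^{-s_k}-e^{-s_{k-1}})-\gamma(W_k-W_{k-1})+\frac\nu m\|\phi\|_{L^2}^2+O(\kappa^{\tau/2}),$$

where $s_0=s_M=\infty$. The term with $\nu$ does not depend on $k$. The first two terms telescope, and their sum over all $k$ is zero. Hence

$$f:=\psi_k-(be^{-s_k}-\gamma W_k)=O(\kappa^{\tau/2}).$$

By Lemma 4.1, for each $n$ there is $p_n$ with $\|f\|_{C^n(\mathcal P)}\le C_n\kappa^{-1}L^{p_n}$. On the fixed box $\mathcal P$ we have the interpolation inequality

$$\|f\|_{C^1}\le C_n\|f\|_{C^0}^{1-1/n}\|f\|_{C^n}^{1/n}.$$

Taking $n>1+2/\tau$ shows that $\|f\|_{C^1}\to0$. The same argument applies to $m-MJ$. ∎

**Proposition 4.3.** *For small $\kappa$ and each $c\in I$, there is exactly one $s(c)\in[-s_*,s_*]^{M-1}$ for which $\mu_1=\dots=\mu_M$. It satisfies $s_k(c)=\log(b/\gamma W_k)+o(1)$. Denote the corresponding profile by $w_{M,\kappa,c}$ and its integral by $m_{M,\kappa}(c)$.*

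**(i)** *$m_{M,\kappa}\to MJ$ in $C^1(I)$, and $m_{M,\kappa}=MJ+O(\kappa L^2)$.*

**(ii)** *If $m_{M,\kappa}(c)=\ell$, then $w_{M,\kappa,c}$ is positive and even, and it is the derivative of a kink that satisfies (2.1).*

*Proof.* Use the variables $z_k=be^{-s_k}$. They range over a box that contains $(\gamma W_k)_k$ in its interior, with a margin uniform in $c$. By Lemma 4.2, $\psi$ is $C^1$-close to the translation $z\mapsto(z_k-\gamma W_k)_k$. It therefore has exactly one zero. This zero tends to $(\gamma W_k)_k$ and depends smoothly on $c$, with bounded derivative. This proves the first assertions and (i).

*Symmetry.* Reflection of $w$ produces another solution of the problem in Lemma 4.1. Its parameters are $s_{M-k}$ and its multipliers are $-\mu_{M+1-k}$, which are again all equal. By uniqueness, $w=w_{M,\kappa,c}$ is even and $\mu_k=-\mu_{M+1-k}$. Hence $\mu=0$ and $\nu=0$. If also $m=\ell$, then $u=U$ solves (1.3), and therefore (1.2). The estimates (2.1) follow from (i) and Lemma 4.1, since $\gamma(c)\to1$.

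*Positivity.* It suffices to argue along sequences $\kappa\to0$ and $c\to c_0$. Translate so that $x_1=0$. Then $|w|\le C\min\{1,e^{ax}\}$, $|u|\le C$, and $w\to\phi^{c_0}$ locally uniformly. Lemma A.2 gives

$$w(x)=Be^{\lambda_\kappa x}+O(e^{\lambda'x}),\qquad x\le0,$$

with $\lambda_\kappa\to\lambda(c_0)<\lambda'$ and a uniform error term. By dominated convergence in (A.1), $B$ tends to the corresponding coefficient of $\phi^{c_0}$, which is positive. So there is a fixed $P$ such that $w>0$ on $(-\infty,x_1-P]$. By symmetry, $w>0$ on $[x_M+P,\infty)$.

Every remaining point lies within $(L+s_*)/2\lambda+P$ of some $x_k$. There $\sum_k\phi_k\ge\kappa^{1/2}/C$, while $|v|\le C\kappa L$. Thus $w>0$ everywhere. ∎

### 4.4. Proof of Theorem 2.2

By Proposition 4.3(i), for small $\kappa$ the continuous function $m_{M,\kappa}-\ell$ has opposite signs at the endpoints of $I$. It therefore vanishes at some $c\in I$, and Proposition 4.3(ii) gives the kink. ∎

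## 5. The Proof of Theorem 2.3: Classification of the Kinks

We now assume Hypotheses 1–3. Take $I:=[\sigma,\sigma+F(\ell)/\ell]$, and choose $a$ for this interval as in Section 3.

### 5.1. A priori bounds

**Lemma 5.1.** *Let $u$ be a kink with $c\ge\sigma$ and $0<\kappa\le1$, and let $w=u'$. Then*

$$G(x):=\int_{-\infty}^xW'(u)=-\int_x^\infty W'(u)$$

*is well defined and nonnegative. It is first nondecreasing and then nonincreasing, and*

$$c^2w+\kappa G=AF(Aw).\tag{5.1}$$

*Moreover $c^2\le F(\ell)/\ell$, $\ C^{-1}\le\|w\|_\infty\le C$, $\ \|w'\|_\infty\le C$, and $\kappa\|G\|_\infty\le C\kappa^{1/2}$.*

*Proof.* Since $0\le\delta u\le\ell$, equation (1.2) bounds $w'$. As $w\ge0$ and $\int w=\ell$, the function $w$ is uniformly bounded and lies in $C_0$.

By Hypothesis 3 and the monotonicity of $u$, the function $W'(u)$ is nonnegative until $u$ reaches $\ell/2$ and nonpositive afterwards. Integrating (1.2) from either end now gives (5.1) and the stated properties of $G$.

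By convexity, $F(r)\le rF(\ell)/\ell$ on $[0,\ell]$. Integrating (5.1) therefore yields

$$c^2\ell+\kappa\int G\le F(\ell).$$

This bounds $c$. Since $G\ge0$ is uniformly Lipschitz, it also gives $\|G\|_\infty^2\le C/\kappa$. Finally, (5.1) implies $\sigma^2\|w\|_\infty\le F(\|w\|_\infty)$, which bounds $\|w\|_\infty$ from below. ∎

### 5.2. Every kink is a train

**Proposition 5.2.** *For small $\kappa$, the derivative of every kink with speed $c\ge\sigma$ is a translate of $w_{M,\kappa,c}$ for some $M\le\ell/\min_IJ$.*

*Proof.* Consider any sequence of such kinks with $\kappa\to0$. It suffices to prove the claim along a subsequence, and we pass to subsequences freely. By Lemma 5.1, $c\in I$, and we may assume that $c\to c_*$.

*Step 1: extraction of the pulses.* By Lemma 5.1, any sequence of translates of $w$ has a locally uniformly convergent subsequence. The limit is nonnegative, integrable and Lipschitz, and it solves (1.4) at speed $c_*$. By Proposition 2.1, it is zero or a translate of $\phi^{c_*}$.

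The lower bound on $\|w\|_\infty$ provides one pulse. Suppose that we have found pulses at mutually diverging points $x_k$, and that $w-\sum_k\phi^{c_*}(\cdot-x_k)$ does not tend to zero uniformly. Points at which this difference stays away from zero must diverge from all the $x_k$, so they provide another pulse. Each pulse contributes $J(c_*)$ to $\int w=\ell$. The process therefore ends with $M\le\ell/J(c_*)$ pulses.

In the notation of Section 3, at speed $c$, we now have

$$w=\sum_k\phi_k+v,\qquad d\to\infty,\qquad\|v\|_\infty\to0.$$

The map $(x_k)_k\mapsto(\langle v,\phi_k'\rangle)_k$ is $o(1)$ at these points, and its Jacobian is close to $\|\phi'\|_{L^2}^2$ times the identity near them. After moving the $x_k$ by $o(1)$, we may assume that $\langle v,\phi_k'\rangle=0$ for all $k$. We translate so that $\sum_kx_k=0$.

*Step 2: the pulses carry the whole jump.* Choose $\theta>1$ with $\theta\tilde\Lambda(a)\le\sigma^2$. For a large fixed $P$, the function $w$ is uniformly small within distance $1$ of

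$$\Omega:=\{x:|x-x_k|>P\text{ for all }k\}.$$

Since $G\ge0$, equation (5.1) gives $c^2w\le\theta A^2w$ on $\Omega$. Each function $e^{-a|x-x_k|}$ satisfies the opposite inequality. Lemma A.1 therefore yields

$$0\le w\le C\sum_ke^{-a|x-x_k|}.\tag{5.2}$$

In particular $v\in X$. Dominated convergence gives $MJ(c_*)=\ell$, and

$$u(x_k+\cdot)\to(k-1)\ell/M+\Phi\quad\text{locally uniformly},\qquad\Phi(x):=\int_{-\infty}^x\phi^{c_*}.\tag{5.3}$$

*Step 3: the gaps are $O(L)$.* Let $M\ge2$. By (5.3) and Hypothesis 3,

$$\liminf G(x_1)\ge\int_{-\infty}^0W'(\Phi)>0,$$

and the same holds for $G(x_M)$. Since $G$ rises and then falls, $G\ge1/C$ on $[x_1,x_M]$. At the midpoint of the $k$th gap, (5.1) and (5.2) give

$$\kappa/C\le\kappa G\le AF(Aw)\le Ce^{-ad_k/2}.$$

Hence $d_k\le CL$. Together with (5.2) and the two formulas for $G$, this shows that $\|G\|\le CL$. The last bound also holds when $M=1$.

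*Step 4: the exact gaps.* Apply Lemma 3.2 with $g=\kappa G$ and $\mu=0$. By (5.3),

$$\langle G,\phi_k'\rangle=-\langle W'(u),\phi_k\rangle\to-(W_k-W_{k-1}).$$

Summing the first $k$ of the equations (3.4), we obtain

$$be^{-\lambda d_k}=\kappa\big(W_k+o(1)\big)+O\big((e^{-\lambda d}+\kappa L)^{1+\tau}\big),\qquad0<k<M.$$

Choosing $k$ with $d_k=d$ shows that $e^{-\lambda d}=O(\kappa)$. The last term is therefore $o(\kappa)$. Hypothesis 3 gives $W_k>0$, so

$$s_k:=\lambda d_k-L\to\log\big(b(c_*)/W_k\big).$$

As $\gamma(c_*)=1$, we eventually have $(c,s)\in\mathcal P$. Lemma 3.2 also gives $\|v\|\le C\kappa L\le\kappa^{1/2}$.

Finally, $m=\ell$ and $\nu=0$, so $G=G[w]$. Thus $w$ is the solution from Lemma 4.1, and all its multipliers are zero. By Proposition 4.3, $w=w_{M,\kappa,c}$. ∎

### 5.3. Conclusion of the proof

By Propositions 4.3 and 5.2, for small $\kappa$ the kinks with speed at least $\sigma$ are, up to translation, precisely those given by the solutions $(M,c)$ of

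$$m_{M,\kappa}(c)=\ell,\qquad c\in I,\quad M\le\ell/\min_IJ.$$

Part (i) follows from Proposition 4.3(ii).

For part (ii), let $(M,c)\in\mathcal S_\sigma$. Then $R^c<\ell$, and integrating (1.4) gives $c^2\le F(\ell)/\ell$. So $c$ lies in the interior of $I$. By assumption, the zeros of each $MJ-\ell$ in $I$ are simple. Hence $\mathcal S_\sigma$ is finite.

By Proposition 4.3(i), the function $m_{M,\kappa}-\ell$ has exactly one zero near each zero of $MJ-\ell$, at distance $O(\kappa L^2)$, and no others in $I$. Distinct elements of $\mathcal S_\sigma$ have distinct speeds, since $M=\ell/J(c)$. The corresponding kinks are therefore distinct. ∎

## Appendix A. Two Lemmas on Convolution Equations

### A.1. A comparison principle

**Lemma A.1.** *Let $\Omega\subseteq\mathbb R$ and $\Omega_1:=\Omega+[-1,1]$. Let $f$ be bounded and continuous, and let $0\le q\le\theta<c^2$ on $\Omega_1$. If $c^2f\ge A^2(qf)$ on $\Omega$ and $f\ge0$ on $\Omega_1\setminus\Omega$, then $f\ge0$ on $\Omega$.*

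*Proof.* If $f_*:=\inf_\Omega f<0$, then $c^2f\ge\theta f_*$ on $\Omega$. Hence $c^2f_*\ge\theta f_*$, which is impossible. ∎

### A.2. Asymptotics at $-\infty$

We use Mallet-Paret's method of shifting contours [MP]. A one-sided exponential weight keeps the contours away from the resonant roots on the imaginary axis, as in the construction of Jost solutions by Faver and Hupkes [FH].

**Lemma A.2.** *Let $c_0>1$ and $a,K>0$, and put $\lambda_0:=\lambda(c_0)$. There is $\lambda'\in(\lambda_0,\frac32\lambda_0)$ such that the following holds uniformly for $(c,\kappa)$ near $(c_0,0)$. Let $w$ be a continuous solution of (1.3) with $u=\int_{-\infty}^xw$, $|w|\le K\min\{1,e^{ax}\}$ and $|u|\le K$. Define*

$$D(z):=c^2-\tilde\Lambda(z)+\frac{\kappa W''(0)}{z^2},\qquad h:=AN(Aw)-\kappa\int_{-\infty}^x\big(W'(u)-W''(0)u\big).$$

*Then $D$ has a simple real zero $\lambda_\kappa$, which is continuous in $(c,\kappa)$ and equals $\lambda(c)$ when $\kappa=0$. We have $h=O(e^{8\lambda_0x/5})$ for $x\le0$ and $h=O(1+x)$ for $x\ge0$. For $x\le 0$,*

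$$w(x)=Be^{\lambda_\kappa x}+O(e^{\lambda'x}),\qquad B=-\frac1{D'(\lambda_\kappa)}\int h(y)e^{-\lambda_\kappa y}\,dy.\tag{A.1}$$

*Proof.* We may assume that $a\le\frac45\lambda_0$. Since $\Lambda\ge0$, we have $|\tilde\Lambda(z)|<\tilde\Lambda(\operatorname{Re}z)$ for nonreal $z$. Also $D=c^2+O(|z|^{-2})$ as $|z|\to\infty$ in vertical strips.

We can therefore choose $\lambda'$ so that, at $(c_0,0)$, the only zero of $D$ in the strip $a/2\le\operatorname{Re}z\le\lambda'$ is the simple zero $\lambda_0$. By Rouché's theorem, for nearby parameters the strip contains exactly one zero $\lambda_\kappa$. It is simple, and it is real by conjugation symmetry.

For $p\in[\frac a2,\frac45\lambda_0]\cup\{\lambda'\}$, set

$$\Gamma_p(x):=\frac1{2\pi i}\int_{\operatorname{Re}z=p}e^{zx}\Big(\frac1{D(z)}-\frac1{c^2}\Big)dz.$$

Then $|\Gamma_p(x)|\le Ce^{px}$ on $\mathbb R$. By the residue theorem,

$$\Gamma_p=\Gamma_{a/2}\quad\text{for }p\le\tfrac45\lambda_0,\qquad\Gamma_{a/2}(x)=\Gamma_{\lambda'}(x)-\frac{e^{\lambda_\kappa x}}{D'(\lambda_\kappa)}.\tag{A.2}$$

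Equation (1.3) reads $c^2w-A^2w+\kappa W''(0)\int_{-\infty}^xu=h$. Taking the two-sided Laplace transform on $\operatorname{Re}z=a/2$ and inverting it gives

$$w=c^{-2}h+\Gamma_{a/2}*h.$$

Clearly $h=O(1+x)$ for $x\ge0$. Suppose that $w=O(e^{p_0x})$ for $x\le0$, where $a\le p_0\le\frac45\lambda_0$. Then $h=O(e^{2p_0x})$ there. With $p=\min\{\frac32p_0,\frac45\lambda_0\}$, the function $he^{-px}$ is integrable, and the first identity in (A.2) gives $w=O(e^{px})$.

After finitely many steps we reach $p=\frac45\lambda_0$, which proves the bound on $h$. Now $he^{-\lambda'x}$ is integrable, and the second identity in (A.2) gives (A.1). ∎

## Appendix B. Proof of Proposition 2.1

### B.1. Existence

We use the following theorem of Smets and Willem [SW]. Let $V(r)=r^2/2+Y(r)$, where $Y$ is even and $C^1$, $Y(0)=0$ and $Y'(r)=o(r)$ at $0$. Suppose that $0<\vartheta Y(r)\le rY'(r)$ for $r\ne0$, with some $\vartheta>2$. Then for every $c>1$ the equation $c^2u''=\delta V'(\delta u)$ has a nonconstant nondecreasing solution with $u'\in L^2$.

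Take $Y(r)=\int_0^{|r|}N$. The ratio $rN(r)/Y(r)$ exceeds $2$ for $r>0$ by strict convexity, and it tends to $3$ at $0$ and at $\infty$. So the theorem applies. With $\phi=u'$, the function $c^2\phi-AF(A\phi)$ is constant and lies in $L^2$. Hence (1.4) holds, and it shows that $\phi\in C_0$.

### B.2. Positivity and tails

Let $\phi$ be any solitary wave. Since $N\ge0$, we have $c^2\phi\ge A^2\phi$, and Lemma A.1 gives $\phi\ge0$. If $\phi(x)=0$, then $\phi$ vanishes on $[x-1,x+1]$, and hence everywhere. So $\phi>0$.

Fix $\theta\in(1,c^2)$. Outside a bounded interval, $c^2\phi\le\theta A^2\phi$. Comparison with $Ke^{-a|x|}$, where $\theta\tilde\Lambda(a)\le c^2$, shows that $\phi$ decays exponentially. Lemma A.2 with $\kappa=0$, applied to $\phi(\pm x)$, now gives

$$\phi(x)=B_\pm e^{-\lambda|x|}+O(e^{-\lambda'|x|}),\qquad x\to\pm\infty.\tag{B.1}$$

Here $B_\pm>0$, because $h>0$ and $D'(\lambda)<0$. The functions $R=A\phi$ and $R'=\delta\phi$ inherit such expansions. In particular, $R$ is strictly monotone near $\pm\infty$. Note also that $c^2R=A^2F(R)$, and that $R$ determines $\phi$ through (1.4).

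### B.3. Counting sign changes

Call $f$ *ordered* if $(x-\xi)f(x)\le0$ on $\mathbb R$ for some $\xi\in\mathbb R$. The next lemma rests on the variation diminishing property of log-concave kernels [K]; see [Al] for the use of total positivity in the spectral theory of solitary waves. We will combine it with the sliding method [BN].

**Lemma B.1.** *Let $t\mapsto(q_t-1,f_t)\in C_0\times C_0$ be continuous on an interval, with $q_t\ge1$ and $c^2f_t=A^2(q_tf_t)$. Suppose that every $f_t$ takes both signs. If one $f_t$ is ordered, then all are.*

*Proof.* Let $f=f_t$ be ordered, and let $g:=q_tf$. We first show that $f'<0$ at every zero $x_0$ of $f$.

Suppose that $g$ does not vanish identically on $(x_0-1,x_0+1)$. Since $\int\Lambda(x_0-y)g(y)\,dy=0$, it takes both signs there, so $\xi$ lies in this interval. The function $\chi(y):=(\Lambda'/\Lambda)(x_0-y)$, with $\chi(x_0):=0$, is strictly increasing on the interval. Therefore

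$$c^2f'(x_0)=\int\big(\chi(y)-\chi(\xi)\big)\Lambda(x_0-y)g(y)\,dy<0.$$

Consequently, if $f(x_0)=0$ and $f'(x_0)\ge0$, then $f$ vanishes near $x_0$. The set of such points is open and closed, and it is not all of $\mathbb R$. So it is empty, and $f$ has exactly one zero $\xi$, which is simple.

The set of $t$ for which $f_t$ is ordered is closed, since the points $\xi$ stay bounded when the limit takes both signs. It remains to show that this set is open. Let $f_t$ be ordered, and fix $\theta\in(1,c^2)$. Choose $P>|\xi|$ so that $q_s\le\theta$ on $|x|\ge P$ for $s$ near $t$. By the equation, $f_s\to f_t$ in $C^1$ as $s\to t$. So $f_s$ has a single sign change in $[-P-1,P+1]$, from positive to negative, and it lies in $(-P,P)$. Lemma A.1 then gives $f_s\ge0$ on $(-\infty,-P-1)$ and $f_s\le0$ on $(P+1,\infty)$. ∎

### B.4. Uniqueness and symmetry

Let $R$ and $\hat R$ come from two solitary waves with speed $c$. Since $A^2$ is symmetric, $\langle F(R),\hat R\rangle=\langle R,F(\hat R)\rangle$. As $F(r)/r$ is strictly increasing, $R-\hat R$ either vanishes identically or takes both signs. The same holds for

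$$f_t:=R-\hat R(\cdot-t),\qquad t\in\mathbb R.$$

This function solves $c^2f_t=A^2(q_tf_t)$ with $q_t:=\int_0^1F'\big(sR+(1-s)\hat R(\cdot-t)\big)ds$.

We claim that $f_t$ is ordered for large $t$. Choose $P$ so that, on $|x|\ge P$, both profiles are strictly monotone and $F'(R),F'(\hat R)\le\theta<c^2$. For large $t$, the function $f_t$ is positive on $[-P-1,P]$, strictly decreasing on $[P,t-P]$, and negative on $[t-P,t+P+1]$. Lemma A.1 gives the required signs on the two remaining half-lines. In the same way, $-f_t$ is ordered for large negative $t$.

If no $f_t$ vanished identically, Lemma B.1 would make every $f_t$ ordered. But $f$ and $-f$ cannot both be ordered when $f$ takes both signs. Hence the two waves are translates of each other.

Comparing a wave with its reflection shows that it has an even translate $\phi^c$. Now take $\hat R=R=R^c$ and $t>0$. By Lemma B.1, $f_t$ is ordered, and its only zero is $t/2$. Dividing by $t$ and letting $t\to0$ shows that $R'$ is ordered, with $\xi=0$.

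### B.5. Proof of part (ii)

Let $v$ be a bounded solution, so that $(c^2-A^2)v=A(N'(R)Av)$. The right side decays exponentially. The Neumann series for $(c^2-A^2)^{-1}$ converges both in $L^\infty$ and in the norm $\sup e^{a|x|}|v|$ for small $a$. Hence $v$ decays, and $f:=Av\in C_0$ solves

$$c^2f=A^2(F'(R)f).\tag{B.2}$$

Pairing (B.2) with $F(R)$ gives $\langle f,RF'(R)-F(R)\rangle=0$. Since $RF'(R)>F(R)$, every nonzero solution of (B.2) in $C_0$ takes both signs.

Suppose that $f$ and $R'$ are linearly independent. Lemma B.1, applied to $R'\cos t+f\sin t$ for $0\le t\le\pi$, shows that $-R'$ is ordered. This is false. So $f$ is a multiple of $R'$, and $v=c^{-2}A(F'(R)f)$ is the same multiple of $\phi'$.

### B.6. Proof of parts (i) and (iii)

Let $0<a<\lambda(c)$, and consider (1.4) on even continuous functions with the norm $\sup e^{a|x|}|v|$. Its linearization at $\phi^c$ is a compact perturbation of the invertible operator $c^2-A^2$. It is injective by (ii), because $(\phi^c)'$ is odd. The implicit function theorem gives a smooth curve of even solitary waves, and by uniqueness this curve is $c\mapsto\phi^c$. The identity $c^2\phi'=\delta F(A\phi)$ extends the smoothness to all $x$-derivatives.

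The constants in Lemma A.2, and hence those in (B.1), are now locally uniform in $c$. This gives the estimates in (i), with $\beta=cB_-$, since $2\sinh(\lambda/2)=c\lambda$. Working locally with $a>\lambda/2$, we see from (A.1) that $\beta$ and $b$ are smooth. The smoothness of $J$ is immediate.

### B.7. Proof of part (iv)

Since $R$ attains its maximum at $0$, we have $c^2R(0)\le F(R(0))$. Hence $J>R(0)\to\infty$ as $c\to\infty$.

For $c$ near $1$ we use Theorem 1.1 of Friesecke and Pego [FP]. Because $F''(0)\ne0$, it provides a nonzero solution $r_c\in H^1$ of $c^2r''=\delta^2F(r)$ such that $\varepsilon^{-2}r_c(\cdot/\varepsilon)$ is bounded in $H^1$, where $\varepsilon^2$ is comparable to $c-1$.

Integrating twice gives $c^2r_c=A^2F(r_c)$. So $c^{-2}AF(r_c)$ is a solitary wave, and $r_c$ is a translate of $R^c$. Thus $\|R^c\|_{L^2}^2=O(\varepsilon^3)$. Integrating (1.4), we conclude that

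$$(c^2-1)J(c)=\int N(R^c)=O(\varepsilon^3).$$

Therefore $J(c)=O(\varepsilon)\to0$. ∎

## References

[Al] J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, *Comm. Partial Differential Equations* 17 (1992), 1–22.

[AKJ] J. F. R. Archilla, Yu. A. Kosevich, N. Jiménez, V. J. Sánchez-Morcillo and L. M. García-Raffi, Ultradiscrete kinks with supersonic speed in a layered crystal with realistic potentials, *Phys. Rev. E* 91 (2015), 022912.

[BN] H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991), 1–37.

[B] O. M. Braun, Supersonic and multiple topological excitations in the driven Frenkel–Kontorova model with exponential interaction, *Phys. Rev. E* 62 (2000); arXiv:cond-mat/0010126.

[BK] O. M. Braun and Yu. S. Kivshar, *The Frenkel–Kontorova Model*, Springer, 2004.

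[BSZ] B. Buffoni, H. Schwetlick and J. Zimmer, Travelling heteroclinic waves in a Frenkel–Kontorova chain with anharmonic on-site potential, *J. Math. Pures Appl.* 123 (2019); arXiv:1607.08534.

[FH] T. E. Faver and H. J. Hupkes, Micropteron traveling waves in diatomic Fermi–Pasta–Ulam–Tsingou lattices under the equal mass limit, *Physica D* 410 (2020), 132538.

[FZK] S. Flach, Y. Zolotaryuk and K. Kladko, Moving lattice kinks and pulses: an inverse method, *Phys. Rev. E* 59 (1999), 6105.

[FP] G. Friesecke and R. L. Pego, Solitary waves on FPU lattices I, *Nonlinearity* 12 (1999), 1601–1627.

[FW] G. Friesecke and J. A. D. Wattis, Existence theorem for solitary waves on lattices, *Comm. Math. Phys.* 161 (1994), 391–418.

[IK] G. Iooss and K. Kirchgässner, Travelling waves in a chain of coupled nonlinear oscillators, *Comm. Math. Phys.* 211 (2000), 439–464.

[K] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

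[KK] A. M. Kosevich and A. S. Kovalev, The supersonic motion of a crowdion, *Solid State Commun.* 12 (1973), 763.

[KZ1] C.-F. Kreiner and J. Zimmer, Travelling wave solutions for the discrete sine-Gordon equation with nonlinear pair interaction, *Nonlinear Anal.* 70 (2009), 3146–3158.

[KZ2] C.-F. Kreiner and J. Zimmer, Existence of subsonic heteroclinic waves for the Frenkel–Kontorova model with piecewise quadratic on-site potential, *Nonlinearity* 24 (2011), 1137.

[MP] J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type, *J. Dynam. Differential Equations* 11 (1999), 1–47.

[San] B. Sandstede, Stability of multiple-pulse solutions, *Trans. Amer. Math. Soc.* 350 (1998), 429–472.

[Sav] A. V. Savin, Supersonic regimes of motion of a topological soliton, *JETP* 81 (1995), 608.

[SW] D. Smets and M. Willem, Solitary waves with prescribed speed on infinite lattices, *J. Funct. Anal.* 149 (1997), 266–275.

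[T] M. Toda, *Theory of Nonlinear Lattices*, Springer, 1981.

[ZES] Y. Zolotaryuk, J. C. Eilbeck and A. V. Savin, Bound states of lattice solitons and their bifurcations, *Physica D* 108 (1997), 81.
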